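\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{{\bf Black Holes from Random Light}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\'Alvarez-Dom\'{\i}nguez, Garay, Mart\'{\i}n-Mart\'{\i}nez, and Polo-G\'omez \cite{AGMP} have argued that electron-positron pair production keeps light from forming black holes with radii between $10^{-29}$ and $10^8$ m. Page \cite{Page} has answered that two colliding plane pulses evade this obstruction. However, his bound on the pair-production rate is assumed, the edges of his pulses are left out, and he accepts the negative conclusion for photons moving in random directions. I prove that the obstruction is absent even for random directions if the photon energy $\omega$ is high enough. The framework is that of both earlier papers: classical light and a quantized Dirac field in flat spacetime, with collapse judged by the energy inside a sphere. Finite-energy isotropic light concentrated within the Schwarzschild radius of its mass $M$ then loses to pairs a fraction of its energy that is at most $\alpha^2(1+\sqrt{\alpha}/\omega)/(\omega^3M)$ in Planck units, up to a constant and logarithms. The bound holds to all orders in the field and counts every pair ever made. Photon energies somewhat above $M^{-1/4}$ therefore suffice, even when the field is far beyond the Schwinger limit.
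\end{abstract}

\section{Introduction}

\'Alvarez-Dom\'{\i}nguez, Garay, Mart\'{\i}n-Mart\'{\i}nez, and Polo-G\'omez \cite{AGMP} (see also \cite{Loeb,Reply,Blas}) observed that light dense enough to form a black hole smaller than about $10^8$ m has fields above the Schwinger limit \cite{Schwinger}. Modeling the light by a uniform electric field, they found that pairs carry off the energy before it can collapse. Page \cite{Page} replied that black holes of any mass down to about the Planck mass can in principle be made from two plane pulses, which produce almost no pairs until they overlap inside the hole.

Page's argument leaves three things open. His upper limit for the pair-production rate is obtained by modifying the constant-field formula, and it is not shown to be an upper limit. It is applied to infinitely wide waves, whereas a pulse of finite energy has edges where the field invariants need not vanish. Finally, the argument depends on keeping photons of different directions apart. For photons in random directions, he regards the conclusion of \cite{AGMP} as apparently correct.

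Here I shall give a construction that has none of these three limitations. I use Planck units,
\begin{equation}
\hbar=c=G=4\pi\epsilon_0=1,
\end{equation}
in which the electron has mass $m\approx4.2\times10^{-23}$ and charge of magnitude $q=\sqrt\alpha\approx0.0854$. The notation $X\lesssim Y$ means $X\le CY$, and $C$ and $c_0$ always denote positive absolute constants.

The idea comes from the Breit-Wheeler cross section \cite{BW}, which Page used for a single pair of photons. At photon energy $\omega\gg m$ it falls as $q^4/\omega^2$, apart from a logarithm. Light of mass $M$ in a region of size $M$ has about $1/(\omega M^2)$ photons per volume. The chance that a given photon converts while crossing the region should then be about
\begin{equation}
\frac{q^4}{\omega^3M}, \label{heur}
\end{equation}
whatever the directions of the photons. This is only a lowest-order estimate. The field, of order $1/M$, can exceed the critical value $m^2/q$ enormously. The time integral of the norm of the interaction during one crossing, of order $q/\omega$, can also be large.

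I shall prove that (\ref{heur}) is nevertheless an upper bound to all orders in the field, up to logarithms and a factor $1+q/\omega$. Section 2 constructs random light that is concentrated inside its Schwarzschild radius. Section 3 bounds the pair production for a general class of pulses, with no assumption on directions, polarizations or invariants, and applies the bound to that light in Eq.\ (\ref{final}).

The authors of \cite{AGMP} remarked that suppressing the Schwinger effect would take wavelengths below the formation length $m/(q|\bE|)$, a regime that they set aside as unreachable. The bound proved here does not need such wavelengths, since it depends on $m$ only through a logarithm.

Several tools are borrowed. Finiteness of the number of pairs is the Shale-Stinespring condition \cite{SS}. It has been established for smooth, rapidly decaying potentials by removing the virtual pairs order by order \cite{Ruij,LM,DDMS}, and I use that strategy too. The cancellation between nearly parallel electrons and photons, and its exploitation by angular decomposition, come from work on the classical Maxwell-Dirac equations \cite{DFS,GO}. I have not found in the literature an all-orders bound with the scaling (\ref{heur}). Purely classical Einstein-Maxwell theory is known to form trapped surfaces \cite{Yu,AA}. As in \cite{AGMP,Page}, the question here is whether pair production intervenes, and it is examined in flat spacetime.

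\section{Converging Isotropic Random Wave Pulses}

By a \emph{pulse} with parameters $(M,\omega,F_0,R)$ I mean a solution of the source-free Maxwell equations that has energy $M=(8\pi)^{-1}\int(\bE^2+\bB^2)\,d^3x$, contains only wave vectors with $\omega\le|k|\le2\omega$, and obeys
\begin{equation}
\sup_x\,(|\bE|+|\bB|)\le F_0\,\frac{\ln(e+|t|/R)}{1+|t|/R}
\qquad\text{for all }t. \label{decay}
\end{equation}
Such light passes through a focus in a time of order $R$. Before and after, it falls off like a spherical wave, with a logarithm to spare.

For a concrete model, let $\xi$ be vector-valued Gaussian white noise in the ball $|x|<r$, and zero outside. Let $\mathcal P$ be the projector onto divergence-free fields. Fix a smooth real function $\varrho\not\equiv0$ supported in $[1,2]$. Take the Maxwell field with
\begin{equation}
\bE(0)=\mathcal N\,\varrho(|\nabla|/\omega)\,\mathcal P\xi,\qquad \bB(0)=0, \label{random}
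\end{equation}
where $\mathcal N$ normalizes the energy to $M$. The light arrives from infinity with an isotropic distribution of directions and zero total momentum. At $t=0$ the field is purely electric, as in the model of \cite{AGMP}.

\begin{proposition}
Let $\omega r\ge C$. With probability $1-O((\omega r)^{-2})$, the field (\ref{random}) is a pulse with
\begin{equation}
R=r,\qquad F_0^2\lesssim Mr^{-3}\ln(\omega r), \label{F0}
\end{equation}
and at $t=0$ all but a fraction $O((\omega r)^{-3})$ of its energy lies in $|x|<3r/2$.
\end{proposition}

\begin{proof}
By scaling, set $\omega=1$ and $\mathcal N=1$. The field $\mathbf F=(\bE,\bB)$ at time $t$ is the convolution of $\xi$ with a band-limited wave kernel. This kernel obeys the standard stationary-phase bound
\[
|\mathcal K_t(z)|\lesssim(1+|t|)^{-1}\bigl(1+\bigl||z|-|t|\bigr|\bigr)^{-4}.
\]
The energy is a quadratic form in $\xi$, with operator norm $O(1)$ and trace proportional to $r^3$. Its variance is therefore $O(r^3)$, so it is comparable to $r^3$ except with probability $O(r^{-3})$. The expected energy in $|x|>3r/2$ at $t=0$ is $\lesssim r^3\int_{|z|>r/2}|\mathcal K_0|^2\lesssim r^{-2}$. That energy is thus less than 1 except with probability $O(r^{-2})$.

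A sphere of radius $\rho$ meets the ball in an area $\lesssim\min(r,\rho)^2$. Hence the variance of $\mathbf F(t,x)$ is at most $\sigma_t^2$, where $\sigma_t=C/(1+|t|/r)$. Its integral over $x$ is $O(r^3)$ by energy conservation. For $j\ge2$, Gaussian moments then give
\[
\Bigl\langle\int|\mathbf F(t,x)|^j\,d^3x\Bigr\rangle
\le(Cj)^{j/2}\sigma_t^{\,j}\,(r+|t|)^3 .
\]
Choose $j=3\ln(r+|t|)$. By Markov's inequality, $\|\mathbf F(t)\|_{L^j}\lesssim\sqrt j\,\sigma_t$ except with probability $(r+|t|)^{-3}$. These probabilities sum to $O(r^{-2})$ over integer $t$.

For band-limited fields, evolution through a time between 0 and 1 is convolution with a kernel that is uniformly bounded in $L^1\cap L^\infty$. By H\"older's inequality, $\sup_x|\mathbf F(t,x)|\lesssim\sigma_t\sqrt{\ln(r+|t|)}$ for all real $t$. Normalizing the energy gives (\ref{decay}) with (\ref{F0}).
\end{proof}

Now take $r=M$. At $t=0$ the sphere of radius $3M/2$ contains an energy $M_{\rm in}\approx M$ in the center-of-momentum frame, so
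\begin{equation}
\frac{2M_{\rm in}}{3M/2}=\frac43-O\bigl((\omega M)^{-3}\bigr)>1. \label{hoop}
\end{equation}
This is the flat-spacetime form of the hoop criterion \cite{Thorne} used in \cite{Page}. A wider margin is obtained by taking $r$ to be a smaller fixed fraction of $M$, which only changes the constants below.

The mean square electric field in the ball at $t=0$ is about $6/M^2$. If the constant-field rate $q^2\bE^2/(4\pi^3)$ applied over a 4-volume of order $M^4$, it would give of order $q^2M^2$ pairs. The actual number can be far smaller.

\section{Rigorous Upper Bound on Pair Production}

Place a quantized Dirac field, initially in its vacuum, in a pulse. The one-particle Hamiltonian is $H_0+V(t)$, with
\[
H_0=h(p)=\al\cdot p+\beta m,\qquad V=-q\,\al\cdot\bA,\qquad
\bA=(-\nabla^2)^{-1}\nabla\times\bB .
\]
Here $\al$ and $\beta$ are the Dirac matrices and $p=-i\nabla$. Let $P_\pm$ be the positive and negative energy projectors of $H_0$. Let $U(t,t')$ be the interaction-picture propagator, $S=U(\infty,-\infty)$, and
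\[
Q=SP_-S^*-P_- .
\]
Then $Q^2=P_+SP_-S^*P_++P_-SP_+S^*P_-$ is the sum of the one-particle density matrices of the outgoing electrons and positrons \cite{Thaller}. Their expected total number and energy are
\[
N=\Tr Q^2,\qquad \mathcal E=\Tr(|H_0|Q^2).
\]

\begin{theorem}
For a pulse with $\omega R\ge1$ and a mass $0<m\le\omega$, define
\begin{equation}
L=\ln\Bigl(e+\frac\omega m\Bigr),\qquad
\epsilon=\frac{q^2F_0^2R}{\omega^3}\Bigl(1+\frac{qF_0R}{\omega}\Bigr).
\end{equation}
If $\epsilon L^2\le1$, then $S$ exists and is unitary, and
\begin{equation}
\omega N+\mathcal E\lesssim q^2\epsilon\,L^5M. \label{main}
\end{equation}
\end{theorem}

The proof has three parts. At first order a vacuum wave makes only virtual pairs, which can be subtracted exactly (Lemma 1). The remaining source is of second order, and its integral over a time $\tau$ has Hilbert-Schmidt norm of order $\sqrt\tau$ rather than $\tau$ (Lemmas 2 and 3). All higher orders are then controlled by the exact propagator (Lemma 4).

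\paragraph{Conventions.}
Newton's constant does not enter the theorem, so throughout the proof I set $\omega=1$. The hypotheses then give $qF_0\le1$. Write $a(t)$ for the right side of (\ref{decay}), and put $b=\sqrt M$. Split $\bA$ into parts $\bA^\sigma$, $\sigma=\pm$, with time dependence $e^{-i\sigma|k|t}$. Multipliers that are smooth on the shell $1\le|k|\le2$ have integrable kernels, so
\[
\|\bA^\sigma(t)\|_{L^\infty}\lesssim a(t),\qquad \|\bA^\sigma(t)\|_{L^2}\lesssim b .
\]

Operators are in the interaction picture, so that $i\partial_tU=VU$, but their symbols are given in the Schr\"odinger picture. The operator norm is $\|\cdot\|$ and the Hilbert-Schmidt norm is $\|\cdot\|_\HS$. On a time interval $I$ of length $\tau$, $a$ is the maximum of $a(t)$, and $\delta$ denotes the change across $I$.

Fix a smooth, radially nondecreasing weight $w(p)$ that equals 1 for $|p|\le8$ and $|p|$ for $|p|\ge16$. Then $\|w\psi\|$ is equivalent to the Sobolev $H^1$ norm, and $\|V\|+\|wVw^{-1}\|\lesssim qa$.

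\paragraph{The first-order wave.}
Consider an electron mode of momentum $p$ and energy $sE$, where $s=\pm$ and $E=\sqrt{p^2+m^2}$. Consider also a mode of $\bA^\sigma$ with wave vector $k$ and amplitude $\be\perp k$. Their velocities are $v=sp/E$ and $n_k=\sigma k/|k|$. Define
\begin{equation}
d=1-n_k\cdot v=\tfrac12\bigl(|n_k-v|^2+m^2/E^2\bigr)>0. \label{d}
\end{equation}
An operator has \emph{symbol} $u(k,p)$, a matrix linear in $\be$, if it sends $e^{ip\cdot x}$ to $\int e^{i(p+k)\cdot x}u(k,p)\,d^3k/(2\pi)^3$ with $\be=\hat\bA^\sigma(t,k)$. The transverse projection of $\be$ is understood. Thus $V$ is $-q$ times the sum over $\sigma,s$ of the operators with symbols $\al\cdot\be\,P_s(p)$.

Define $\Phi(t)$ in the same way from the symbols
\begin{equation}
c=\frac1d\left[\frac{\sigma\,v\cdot\be}{|k|}
+\frac{s}{2E}\,\al\cdot\be\,(1-\al\cdot n_k)\right]P_s(p). \label{c}
\end{equation}
This is the first-order term of the Volkov solution \cite{Volkov}. It is the unique solution of
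\[
[\sigma|k|+sE-h(p+k)]\,c=\al\cdot\be\,P_s .
\]
To check this, multiply by $\sigma|k|+sE+h(p+k)$ and use $(\sigma|k|+sE)^2-h(p+k)^2=2\sigma s|k|Ed$. It follows that
\begin{equation}
i\partial_t\Phi=V,\qquad \Phi^*=-\Phi,
\end{equation}
on states of bounded momentum. The first-order change in the Dirac sea is $Q_1=[\Phi,P_-]$.

\paragraph{Angular decomposition.}
Let $\lambda$ and $\theta$ run over powers of 2. Let $1_\lambda$ restrict to $\lambda\le E<2\lambda$, and put $\ell=\min(\lambda,1)$. There are $O(L)$ nonempty ranges with $\lambda\lesssim1$. Insert a smooth partition of unity $1=\sum_\theta\zeta(d/\theta^2)$, with $\zeta$ supported in $[1/4,4]$. By (\ref{d}), only the $O(\ln(e+\lambda/m))$ values with $m/\lambda\lesssim\theta\lesssim1$ occur.

For each $\theta$, cut the sphere of directions of $v$ into cells of diameter $O(\theta)$, whose centers $n$ are at least $\theta$ apart. A \emph{piece} of an operator is its part with given $\sigma,s,\lambda,\theta$ and $n$. The subscripts $\parallel$ and $\perp$ refer to $n$, and $\Pi=(1+\al\cdot n)/2$.

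On the support of a piece, $|v-n|+|n_k-n|+m/E\lesssim\theta$. So $p$ lies in a box with sides of order $\lambda,\lambda\theta,\lambda\theta$, and $k$ lies in a box with sides of order $1,\theta,\theta$. Extend the symbol with smooth cutoffs to a slightly larger set of the same kind, and rescale both boxes to unit size. Write $u=O_*(X)$ if $u$ and its derivatives of each fixed order in the rescaled variables are $O(X)$ there. Then $1/E=O_*(1/\lambda)$, and
\[
v-n,\quad n_k-n,\quad m/E,\quad P_s-\Pi\quad\text{are all }O_*(\theta).
\]
For small $\theta$ this holds because they are smooth functions of $p_\perp/p_\parallel$, $m/p_\parallel$ and $k_\perp/k_\parallel$ that vanish at the origin. For $\theta$ of order 1 it follows from homogeneity.

By (\ref{d}), $\zeta(d/\theta^2)/d=O_*(\theta^{-2})$. We also have
\begin{gather*}
v\cdot\be=(v-n_k)\cdot\be,\qquad n\cdot\be=(n-n_k)\cdot\be,\qquad \Pi\al\Pi=n\Pi,\\
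2\,\al\cdot\be\,(1-\al\cdot n_k)=(1+\al\cdot n_k)\,\al\cdot\be\,(1-\al\cdot n_k).
\end{gather*}
Hence, for each piece and per unit $|\be|$,
\begin{equation}
c=O_*\Bigl(\frac1{\ell\theta}\Bigr),\qquad
(1-\Pi)c=O_*\Bigl(\frac1\ell\Bigr),\qquad
\Pi\,\al\cdot\be\,P_s=O_*(\theta). \label{sym}
\end{equation}

Expand a symbol $u=O_*(X)$ in a Fourier series in the rescaled momentum $\tilde p$, with index $\nu\in\mathbb Z^3$. Each coefficient is a multiplier in $k$ whose kernel has $L^1$ norm $O(X(1+|\nu|)^{-4})$. The piece therefore has the form $\sum_\nu f_\nu(t,x)\,e^{i\nu\cdot\tilde p}\,1_{\rm cell}(p)$, where $1_{\rm cell}$ includes $1_\lambda$ and
\begin{equation}
\sum_\nu\|f_\nu\|_{L^\infty}\lesssim Xa,\qquad
\sum_\nu\bigl(\|f_\nu\|_{L^2}+\theta^{-1}\|\nabla_\perp f_\nu\|_{L^2}\bigr)\lesssim Xb_n. \label{sep}
\end{equation}
These bounds hold with the supremum over $t\in I$ inside the sums. Here $b_n$ is the $L^2$ norm of the part of $\bA^\sigma$ in the $k$ box, so $\sum_nb_n^2\lesssim b^2$. In particular, the piece has operator norm $O(Xa)$.

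\begin{lemma}
Let $1_h$ restrict to $|p|\ge1/4$. Then, with $\lambda\lesssim1$ in (a) and (c),
\begin{align*}
\text{\rm(a)}\quad&\|\Phi1_\lambda\|_\HS\lesssim qb\sqrt{\lambda L},&
\text{\rm(b)}\quad&\|\Phi(t)w^{-1}\|\lesssim qa(t)L/m,\\
\text{\rm(c)}\quad&\|1_h\,\delta\Phi\,1_\lambda\|\lesssim qaL\sqrt{\tau/\lambda},&
\text{\rm(d)}\quad&\|[w,\delta\Phi]w^{-1}\|\lesssim qaL\sqrt\tau.
\end{align*}
\end{lemma}

\begin{proof}
We have $|v\cdot\be|\le\sqrt{2d}\,|\be|$ and $\|(1-\al\cdot n_k)P_s\|=\sqrt{2d}$. So $|c|\lesssim|\be|/(\lambda\sqrt d)$ for $\lambda\lesssim1$. Since $1-|v|\gtrsim m^2$ there, $\int1_\lambda\,d^3p/d\lesssim\lambda^3L$. Plancherel's theorem gives (a).

For the other parts, let $\lambda$ be arbitrary. The output momentum $p'=p+k$ of a piece has $|p'_\perp|\lesssim(1+\lambda)\theta$. On the range of $1_h$ it also has $|p'|\gtrsim1+\lambda$, so it lies within an angle $O(\theta)$ of $\pm n$. Different cells thus have disjoint inputs and boundedly overlapping outputs. The norm of a sum over cells is therefore at most a constant times the largest norm of a piece.

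Summing (\ref{sym}) over $\theta$ gives $\|1_h\Phi1_\lambda\|\lesssim qa\lambda/(\ell m)$. There are $O(L)$ terms with $\lambda\lesssim1$. The terms with large $\lambda$ are almost orthogonal, since $|p'-p|\le2$. Because $|k|\ge1$, the remaining part $(1-1_h)\Phi$ is minus the adjoint of $1_h\Phi(1-1_h)$. This proves (b).

Next I show that each piece of $1_h\delta\Phi$ has norm $\lesssim qa\sqrt{\tau/\ell}$. There are three cases.

If $\ell\tau\le1$, use $\delta\Phi=-i\int_IV\,dt$, which holds piece by piece and gives $qa\tau$.

If $\theta\ge(\ell\tau)^{-1/2}$, bound $\Phi$ at each end of $I$ by $qa/(\ell\theta)$.

Otherwise, let $\tilde\Pi=P_{\operatorname{sgn}(n\cdot p')}(p')$. This projector commutes with $H_0$, and it equals $\Pi+O(\theta)$ on the output. By (\ref{sym}), the piece of $(1-\tilde\Pi)1_h\Phi$ has norm $\lesssim qa/\ell$ at each end of $I$. The piece of $\tilde\Pi1_h\delta\Phi=-i\int_I\tilde\Pi1_hV\,dt$ has norm $\lesssim qa\theta\tau$. Both are $\lesssim qa\sqrt{\tau/\ell}$.

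Summing over $\theta$ proves (c). For (d), the commutator multiplies each symbol by the scalar $w(p+k)-w(p)$, which is $O_*(1)$ and vanishes for $|p|\le6$. The same argument applies, and $\sum_{\lambda\ge4}\lambda^{-1}\ln(e+\lambda/m)\lesssim L$.
\end{proof}

\paragraph{The second-order source.}
Let $0\le\chi(p)\le1$ be smooth, equal to 1 for $|p|\le1/4$ and to 0 for $|p|\ge1/2$. The next lemma supplies the gain over the trivial estimate. It expresses the fact that the final phase space is spread over a continuum of energies.

\begin{lemma}
Let $Y$ be one of $\chi$, $(1-\chi)P_+$ and $(1-\chi)P_-$, and let $X=\int_IVY\Phi\,dt$. For $\lambda\lesssim1$, let $1_{\rm far}$ restrict to energies outside $[\lambda/2,4\lambda)$. Then
\begin{equation}
\|P_{-s}XP_s1_\lambda\|_\HS+\|1_{\rm far}P_sXP_s1_\lambda\|_\HS
\lesssim q^2abL\sqrt\tau. \label{second}
\end{equation}
\end{lemma}

\begin{proof}
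Take one piece of $\Phi$. The matrix $Y(p+k)$ is $O_*(1)$. Its commutator with $\Pi$ is $O_*(\theta)$, because $(p+k)_\perp$ and $m$ are $O_*(\theta)$ and $1-\chi$ vanishes near zero momentum. So $u=Y(p+k)c$ obeys $\Pi u=O_*(1/(\lambda\theta))$ and $(1-\Pi)u=O_*(1/\lambda)$.

Apply (\ref{sep}) to these two symbols. Consider one Fourier term, and call the two resulting functions $f=\Pi f$ and $f'$. I omit the summable factor $(1+|\nu|)^{-4}$ and the phase $e^{i\nu\cdot\tilde p}$.

Write $\bA=\nabla\times\bZ$, with $\|\bZ\|_{L^\infty}\lesssim a$. Then $n\cdot\bA=\nabla_\perp\cdot(\bZ\times n)$. Since $\al\cdot\bA\,\Pi=(n\cdot\bA)\Pi+(1-\Pi)\,\al\cdot\bA\,\Pi$, we obtain
\begin{equation}
\al\cdot\bA\,(f+f')=(1-\Pi)G_1+\nabla_\perp\cdot G_2+\theta G_3, \label{null}
\end{equation}
where
\[
G_1=\al\cdot\bA\,f,\qquad G_2=(\bZ\times n)f,\qquad
\theta G_3=\al\cdot\bA\,f'-(\bZ\times n)\cdot\nabla_\perp f .
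\]
Each $G_i$ has $\|G_i(t)\|_{L^2}\lesssim ab_n/(\lambda\theta)$.

Let the final state have momentum $p'=p+K$, energy $s'E'$ and velocity $v'=s'p'/E'$. Define
\[
\Omega=s'E'-sE,\qquad \phi^2=1-n\cdot v' .
\]
Then $\|P_{s'}(p')(1-\Pi)\|=\phi/\sqrt2$. Since $|K|\le4$, all energies are $O(1)$, and so $|K_\perp|\le|p_\perp|+|p'_\perp|\lesssim\theta+\phi$. By (\ref{null}), the momentum-space kernel of this term of $X$ is bounded by
\[
Cq^2(\theta+\phi)\sum_i|\hat G_i(\Omega,K)|,
\]
where $\hat G_i$ is the spacetime Fourier transform of $G_i$ restricted to $t\in I$.

I claim that, for almost all $K$ and $\Omega_0$ that contribute to (\ref{second}),
\begin{equation}
\int_{\rm cell}(\theta^2+\phi^2)\,\delta_{\rm D}(\Omega-\Omega_0)\,d^3p
\lesssim\lambda^2\theta^2, \label{dos}
\end{equation}
where $\delta_{\rm D}$ is the Dirac delta function.

First consider the region $\phi^2\ge C\theta^2$, with $C$ large. At fixed $K$,
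\[
\partial\Omega/\partial p_\parallel=n\cdot(v'-v)=-\phi^2+O(\theta^2),
\]
which has magnitude at least $\phi^2/2$. Squaring $\Omega=\Omega_0$ twice gives
\[
(2p\cdot K+K^2-\Omega_0^2)^2=4\Omega_0^2(p^2+m^2).
\]
For $\Omega_0\ne0$ this has at most two roots on each line parallel to $n$, since $m>0$. The region therefore contributes at most a constant times the cross-sectional area $\lambda^2\theta^2$ of the box.

In the region $\phi^2<C\theta^2$, it suffices to show that $\int1_\lambda\,\delta_{\rm D}(\Omega-\Omega_0)\,d^3p\lesssim\lambda^2$. After integration over the azimuth about $K$,
\[
d^3p=\frac{2\pi EE'}{|K|}\,dE\,dE',\qquad |E-E'|\le|K| .
\]
The integral is thus $\lesssim\lambda(\lambda+|K|)\Delta/|K|$, where $\Delta\le\lambda$ is the length of the allowed range of $E$. If $s'=-s$, then $E+E'$ is fixed, so also $\Delta\le|K|$. If $s'=s$, then $1_{\rm far}$ forces $|K|\ge\lambda/2$. In both cases the integral is $\lesssim\lambda^2$, which proves (\ref{dos}).

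By (\ref{dos}) and Plancherel's theorem in spacetime, the squared Hilbert-Schmidt norm of the piece is
\[
\lesssim q^4\lambda^2\theta^2\,\tau\Bigl(\frac{ab_n}{\lambda\theta}\Bigr)^2=q^4a^2b_n^2\tau .
\]
Different cells have disjoint inputs, so these squares add to $O(q^4a^2b^2\tau)$. The triangle inequality over the $O(L)$ values of $\theta$ gives (\ref{second}).
\end{proof}

Lemma 2 leaves out forward scattering, which does grow linearly in time. It cancels in the commutator that drives the Dirac sea, as the next lemma shows. Below, $1_{<\Lambda}$ and $1_{\ge\Lambda}$ are cutoffs on $|p|$.

\begin{lemma}
The source $J=[V,Q_1]$ obeys
\[
\Bigl\|\int_IJ\,dt\;1_{<50}\Bigr\|_\HS\lesssim q^2abL^{5/2}\sqrt\tau .
\]
\end{lemma}

\begin{proof}
Only momenta below 54 take part. Expanding the commutators and using $i\partial_t\Phi=V$ gives
\begin{equation}
J=P_+V\Phi P_-+P_-\Phi VP_++i\partial_t\bigl(P_-\Phi^2P_--\Phi P_-\Phi\bigr). \label{J}
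\end{equation}
Squared Hilbert-Schmidt norms add over the $O(L)$ input ranges $1_\lambda$. The three choices of $Y$ sum to 1, so Lemma 2 bounds the integral of the first term by $Cq^2abL^{3/2}\sqrt\tau$. The second term is minus the adjoint of the first.

It remains to bound $\delta(\Phi P_\pm\Phi)$. Split $P_\pm=(1-\chi)P_\pm+\chi P_\pm$. For either part $Y$, with $I=[t_0,t_1]$,
\begin{align}
\delta(\Phi Y\Phi)&=-i\int_I(VY\Phi+\Phi YV)\,dt \label{way1}\\
&=\delta\Phi\,Y\,\Phi(t_1)+\Phi(t_0)\,Y\,\delta\Phi. \label{way2}
\end{align}

Take first $Y=(1-\chi)P_\pm$, and consider the block between outer energy ranges $\lambda$ and $\mu$. If the two outer signs of energy differ, or if $\mu/\lambda\notin\{1/2,1,2\}$, apply Lemma 2 and its adjoint to (\ref{way1}). These blocks contribute $O(q^2abL^{3/2}\sqrt\tau)$ in all.

In the other blocks $\mu$ is comparable to $\lambda$, and the intermediate momentum is at least $1/4$. Use (\ref{way2}), with Lemma 1(c) for $\delta\Phi$ and Lemma 1(a) for $\Phi$. Each such block has Hilbert-Schmidt norm
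\begin{equation}
\lesssim qaL\sqrt{\tau/\lambda}\cdot qb\sqrt{\lambda L}=q^2abL^{3/2}\sqrt\tau. \label{block}
\end{equation}
Together they contribute $O(q^2abL^2\sqrt\tau)$.

For $Y=\chi P_\pm$ the intermediate momentum is at most $1/2$, so both outer momenta are at least $1/2$. Decompose the intermediate energy into ranges $\lambda$. Equation (\ref{way2}) again gives (\ref{block}) for each range, and there are $O(L)$ ranges.
\end{proof}

\paragraph{High momenta.}
For $|p|\ge40$ there are no resonances through third order, and the usual propagator expansion can be used. Let $V_1,\dots,V_j$ be plane-wave components of $V$, with wave vectors $k_i$ and frequencies $\sigma_i|k_i|$. Put $p_i=p+k_1+\dots+k_i$ and $\Omega_i=\sigma_1|k_1|+\dots+\sigma_i|k_i|$, with $p_0=p$ and $\Omega_0=0$. For $j\le3$, define $Q_j$ on these inputs by the multilinear symbol $\int T_j\,dy/(2\pi)$ over real $y$, where
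\[
T_j=g_jV_jg_{j-1}\cdots V_1g_0,\qquad g_i=[iy+\Omega_i-h(p_i)]^{-1}.
\]
For $j=0$ the principal value gives $Q_0=P_--\frac12$.

Canceling $g_j$ on the left and $g_0$ on the right shows that
\[
\Omega_jT_j-h(p_j)T_j+T_jh(p)=V_jT_{j-1}-(g_jV_j\cdots V_2g_1)V_1 .
\]
In the last term the contour may be shifted by $\Omega_1$ without meeting a pole. Hence $i\partial_tQ_j=[V,Q_{j-1}]$ on inputs with $|p|\ge50$. For $j=1$ this agrees with the earlier $Q_1$, since the two symbols solve the same nonsingular linear equation.

We have $\|g_i\|\lesssim(|y|+|p|)^{-1}$, and derivatives in the $k_i$ near the shell obey at least as good a bound. At fixed $p$, the symbol of $Q_j$ therefore has a kernel with $L^1$ norm $O(q^j|p|^{-j})$. H\"older's inequality gives
\begin{equation}
\|Q_je^{ip\cdot x}\|_{L^2}\lesssim q^ja^{j-1}b\,|p|^{-j}. \label{UV}
\end{equation}
Squaring and integrating over $p$ shows that $\|Q_21_{\ge50}\|_\HS\lesssim q^2ab$ and $\|wQ_31_{\ge52}\|_\HS\lesssim q^3a^2b$.

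Now approximate the Dirac sea by
\[
\Gamma(t)=P_-+Q_1+Q_21_{\ge50}+Q_31_{\ge52}.
\]
Since $V$ changes momenta by at most 2,
\begin{equation}
i\partial_t\Gamma-[V,\Gamma]=-J1_{<50}-\mathcal R, \label{Gamma}
\end{equation}
where
\begin{equation}
\mathcal R=[V,Q_21_{\ge50}]1_{<52}+[V,Q_31_{\ge52}],\qquad
\|w\mathcal R\|_\HS\lesssim q^3a(t)^2b. \label{R}
\end{equation}
By Lemma 1(b) and (\ref{UV}), $\|(\Gamma(t)-P_-)w^{-1}\|\to0$ as $t\to\pm\infty$. This is where the absence of real first-order pair production is used.

\paragraph{All orders.}
Cut the interval $|t|\le R$, labeled $i=0$, and each of the intervals $2^{i-1}R\le\pm t\le2^iR$, into $\lceil(i+1)(1+qF_0R)\rceil$ equal steps. On the $i$th interval, $a(t)\lesssim F_0(i+1)2^{-i}$. The steps, with lengths $\tau_j$ and amplitudes $a_j$, therefore obey $qa_j\tau_j\lesssim1$ and
\begin{equation}
\sum_jqa_j\sqrt{\tau_j}\lesssim qF_0\sqrt{R(1+qF_0R)}\,\sum_{i\ge0}(i+1)^{3/2}2^{-i/2}
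\lesssim\sqrt\epsilon. \label{steps}
\end{equation}

\begin{lemma}
$U(t,t')$ has unitary strong limits as $t$ or $t'$ tends to $\pm\infty$. Moreover $\|wU(t,t')w^{-1}\|\lesssim1$ for all $t$ and $t'$, including these limits.
\end{lemma}

\begin{proof}
Let $i\partial_t\psi=V\psi$ with $\psi\in H^1$. Within one step $[t_j,t_{j+1}]$, Gronwall's inequality gives $\|w\psi(t)\|\lesssim\|w\psi(t_j)\|$. To improve this, put $W(t)=[w,\Phi(t)-\Phi(t_j)]$. Then
\[
(i\partial_t-V)(w\psi-W\psi)=[V,W]\psi .
\]
Unitarity of $U$, Lemma 1(d) and $qa_j\tau_j\lesssim1$ give
\[
\|w\psi(t_{j+1})\|\le\bigl(1+Cqa_jL\sqrt{\tau_j}\bigr)\|w\psi(t_j)\| .
\]
The same holds backward in time and on parts of steps. By (\ref{steps}), the product of these factors is at most $\exp(CL\sqrt\epsilon)\lesssim1$.

For a fixed $\psi_0\in H^1$,
\begin{align*}
\partial_t[(1-\Phi)U(t,0)\psi_0]&=i\Phi VU(t,0)\psi_0,\\
\partial_t[U(0,t)(1+\Phi)\psi_0]&=iU(0,t)V\Phi\psi_0 .
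\end{align*}
By Lemma 1(b), both right sides are integrable in time and the terms containing $\Phi$ on the left tend to zero. So $U(t,0)$ and its adjoint both converge strongly, and the limits are unitary. The weighted bound passes to the limits by weak lower semicontinuity of the $H^1$ norm.
\end{proof}

\begin{proof}[Proof of the Theorem]
Write $U_t=U(\infty,t)$. Between vectors in $H^1$, the operator $U_t\Gamma(t)U_t^*$ tends to $SP_-S^*$ in the past and to $P_-$ in the future. Equation (\ref{Gamma}) therefore gives the exact formula
\begin{equation}
Q=-i\int_{-\infty}^{\infty}U_t\,(J1_{<50}+\mathcal R)\,U_t^*\,dt. \label{exact}
\end{equation}
On the $j$th step put $D(t)=\int_{t_j}^tJ1_{<50}\,dt'$. Integration by parts gives
\[
\int_{t_j}^{t_{j+1}}U_tJ1_{<50}U_t^*\,dt
=U_{t_{j+1}}D(t_{j+1})U_{t_{j+1}}^*-i\int_{t_j}^{t_{j+1}}U_t[V,D]U_t^*\,dt .
\]
The operators $D$ and $[V,D]$ have bounded output momenta. By Lemmas 3 and 4, $w$ times this expression has Hilbert-Schmidt norm
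\[
\lesssim(1+qa_j\tau_j)\,q^2a_jbL^{5/2}\sqrt{\tau_j}.
\]
Sum over the steps with (\ref{steps}). For the remainder use (\ref{R}) and $q^2\int a^2dt\lesssim\epsilon\le\sqrt\epsilon$. The result is
\[
\|wQ\|_\HS\lesssim qbL^{5/2}\sqrt\epsilon .
\]
Since $1+|H_0|\lesssim w^2$, we get $N+\mathcal E\lesssim q^2b^2L^5\epsilon$. Restoring $\omega$ gives (\ref{main}).
\end{proof}

\paragraph{Light at black hole density.}
Return to Planck units and to the random light of Section 2, with $r=M$. Put $\LL=\ln(e+\omega M+\omega/m)$. Equation (\ref{F0}) gives
\[
\epsilon\lesssim\frac{q^2(1+q/\omega)\LL^{3/2}}{\omega^3M}.
\]
The Proposition and the Theorem now combine into the following result. \emph{Suppose that}
\begin{equation}
\omega\ge m,\qquad \omega M\ge C,\qquad q^2(1+q/\omega)\LL^4\le c_0\,\omega^3M. \label{cond}
\end{equation}
\emph{Then with probability $1-O((\omega M)^{-2})$ the light (\ref{random}) satisfies the collapse criterion (\ref{hoop}), and}
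\begin{equation}
\frac{\mathcal E}{M}\lesssim\frac{q^4(1+q/\omega)\,\LL^7}{\omega^3M},\qquad
N\lesssim\frac{q^4(1+q/\omega)\,\LL^7}{\omega^4}. \label{final}
\end{equation}
These bounds cover the whole passage of the light, from the infinite past through the focus to the infinite future. No pair is discounted for being made behind a horizon.

At fixed $\omega$, the bound on $N$ grows only as a power of $\ln M$, in place of the $q^2M^2$ suggested by the constant-field rate. For every fixed $M$, the energy fraction tends to zero as $\omega$ increases. For large $M$ it is small once $\omega$ exceeds $M^{-1/4}$ by a large enough multiple of $\LL^{7/4}$. At the other end, $\omega=\sqrt M$ still leaves about $\sqrt M$ photons and gives $\mathcal E/M\lesssim q^4\LL^7M^{-5/2}$. The masses covered thus reach down to the Planck mass, up to a constant and a power of the logarithm.

For example, take $M=10^{20}$, for which the Schwarzschild radius is $3\times10^{-15}$ m, and take $\omega=10^{-2}$. The root-mean-square field at $t=0$ is about $10^{24}$ times the critical field. The ratio $q|\bE|/(m\omega)$ is about $5\times10^3$, so the wavelength is much longer than the formation length of \cite{AGMP}. Here $\LL\approx47$. The ratio $q^2(1+q/\omega)\LL^4/(\omega^3M)$ in (\ref{cond}) is about $3\times10^{-9}$, and the right side of the first bound in (\ref{final}) is less than $3\times10^{-6}$. I have not evaluated the absolute constants that go with these numbers.

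\section{Conclusions}

Page \cite{Page} argued that light can form small black holes if it is arranged in plane pulses that meet only inside the hole. The bound (\ref{final}) shows that this arrangement is not necessary. Finite-energy light of high enough frequency, arriving from all directions with random phases, can be concentrated within its Schwarzschild radius while giving an arbitrarily small fraction of its energy to pairs. The bound is derived from the Dirac equation, with no rate formula assumed. It also shows that the uniform-field model of \cite{AGMP} does not always underestimate the losses. That model misses the fact that each Fourier mode of real light is null and cannot make a pair by itself.

The result has definite limits. Gravity enters only through the criterion (\ref{hoop}), so I have not proved that a horizon forms in a solution of the coupled equations. The light is an external field, which leaves out scattered light and processes with internal photons. One of those processes, double pair production, has a cross section that does not fall at high energy \cite{Budnev}. The estimate (\ref{heur}) suggests that the true threshold in this framework is $\omega\sim M^{-1/3}$, whereas the proof reaches $M^{-1/4}$. The photon energies required are also far higher than those needed by Page's plane pulses for large holes, and far beyond any known source, so nothing here makes the process practical. Within the framework in which the obstruction was proposed, however, pair production does not forbid black holes from light, even for photons moving in random directions.

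\end{document}
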